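\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage{times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Wlo}{\underline{W}}
\newcommand{\Whi}{\overline{W}}

\begin{document}
\title{The Limits of Price Discrimination in Cournot Oligopoly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The welfare effects of arbitrary market segmentation are fully understood for a monopolist. We solve the corresponding problem for $n$ identical firms that compete in quantities. For every market with finitely many valuations, we characterize all combinations of output, consumer surplus, and profit that segmentation can produce in pure-strategy equilibrium. Profit is bounded below by a function that falls with output, and welfare is bounded below by the value of an explicit greedy procedure. Together with the obvious feasibility constraints, these bounds are sufficient. The attainable surplus region is in general not a triangle. The consumer-optimal segmentation is efficient and leaves each firm the monopoly profit of the poorest $1/n$ of the consumers. With linear demand, the worst segmentation creates a deadweight loss of order $(\ln n)/n$, against $1/n^{2}$ without segmentation.
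\end{abstract}

\newpage

\section{Introduction}

Consumer data make it possible to divide a market into segments that trade at different prices. For a monopolist, \cite*{bbm2015} determine exactly what such divisions can do. Any outcome is possible in which consumer surplus is nonnegative, profit is at least the uniform monopoly profit, and the two sum to at most the efficient surplus. Many segmented markets, however, are served by a few sellers who commit to quantities, as when airlines allocate seats or generators allocate supply across pricing zones. \emph{What can market segmentation do to output, consumers, and firms under Cournot competition?} To our knowledge, this question has been open for every number of firms above one. This paper answers it.

We change only the supply side of the monopoly model. Consumers have unit demand and finitely many possible valuations. The market is divided into segments in an arbitrary way. Then $n$ firms with a common constant marginal cost choose a quantity for each segment, and each segment clears at its own price. We consider all segmentations and all pure-strategy equilibria, and we place no shape restriction on demand.

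The monopoly argument breaks down at its first step. A monopolist can ignore the segmentation, so her profit has a fixed floor. The three corners of the surplus triangle can then be constructed one by one and mixed. An oligopolist can also ignore the segmentation, but she cannot make her rivals do so. Her guarantee depends on how much they produce, which in turn depends on the segmentation. As a result, the lower boundary of the attainable region slopes downward and bends, and mixing the extreme outcomes does not recover it.

Our main result describes the attainable triples of output $q$, consumer surplus $u\geq0$, and profit $\pi$. Profit must be at least $\max_v v\,[nD(v)-(n-1)q]$, where $D$ is aggregate demand. Welfare must be at most the total valuation of the top $q$ consumers. It must also be at least a number computed by one greedy pass through the valuations. Every triple that meets these conditions is attainable.

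The greedy procedure starts at the highest valuation. At each step it serves as few consumers as equilibrium permits and charges them as much as the profit target permits. It is not obvious that this minimizes welfare, because serving more consumers at high prices makes it possible to exclude more consumers further down. We show that such a trade recovers at most a fraction $1/n$ of its cost. We then implement the greedy outcome by assigning consumers to segments in proportion to segment revenue.

Three consequences stand out. First, the consumer-optimal segmentation is efficient, and each firm earns what a monopolist would earn by uniform pricing among the poorest $1/n$ of the consumers. Second, with two or more firms, segmentation can strictly lower profit whenever the unsegmented market is inefficient, but only by raising output. Third, competition protects welfare much less well when markets can be segmented. With linear demand, the deadweight loss can be of order $(\ln n)/n$ rather than $1/n^2$. Figure~\ref{fig:region} compares the duopoly and monopoly regions for one market. Neither region contains the other.

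\begin{figure}[!htb]
\centering
\begin{tikzpicture}[scale=6]
\draw[->,thick] (0,1.22)--(1,1.22);
\draw[->,thick] (0,1.22)--(0,2.27);
\node[below] at (0.5,1.22) {Consumer surplus $u$};
\node[rotate=90] at (-0.2,1.75) {Profit $\pi$};
\filldraw[fill=black!15,thick] (0,2.1667)--(0,1.8333)--(0.4167,1.5556)--(0.5667,1.4667)--(0.8333,1.3333)--cycle;
\draw[dashed,very thick,red] (0,2.1667)--(0,1.6667)--(0.5,1.6667)--cycle;
\fill (0,2.1667) circle (0.008) node[left]{$\frac{13}{6}$};
\fill (0,1.8333) circle (0.008) node[left]{$\frac{11}{6}$};
\node[left] at (0,1.6667) {$\frac{5}{3}$};
\fill (0.4167,1.5556) circle (0.008);
\fill (0.5667,1.4667) circle (0.008);
\fill (0.8333,1.3333) circle (0.008) node[right]{$(\frac56,\frac43)$};
\fill[blue] (0.3333,1.6667) circle (0.011) node[above]{$U$};
\end{tikzpicture}
\caption{The duopoly pentagon (shaded) and the monopoly triangle (dashed) in Example~\ref{ex:three}. Point $U$ is the unsegmented outcome in both cases.}\label{fig:region}
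\end{figure}

Two lines of research are closest to this paper. The first studies arbitrary segmentations. \cite*{bbm2015} obtain the monopoly triangle and the range of monopoly output, using extremal markets in which the seller is indifferent among prices. We use their theorem for one boundary of our region, and our construction for the other boundary adapts their use of indifference. The extensions to oligopoly that we know of concern price competition. With differentiated products, \cite{li2020}, \cite*{elliott2021}, and \cite*{bbm2025} identify consumer-optimal information, and the second of these papers also determines when firms can extract all surplus. \cite*{chen2025} and \cite{tekdir2026} study duopoly with captive consumers. \cite*{xu2026} show that with homogeneous goods and bounded valuations, Bertrand profit is zero under every segmentation.

The second line studies welfare in Cournot markets. \cite{stole2007} and \cite{aguirre2017} compare discrimination with uniform pricing when the segments are given. \cite{cs2022} characterize the surplus outcomes of a single Cournot market as its demand curve varies, holding fixed the highest valuation, the market size, and possibly the efficient surplus. We follow them in passing to symmetric equilibria and in working with unit-elastic residual demand. Our problem differs in that the whole aggregate demand curve is fixed and the segments must add up to it.

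Section~\ref{sec:model} sets up the model, and Section~\ref{sec:main} states and proves the characterization. Section~\ref{sec:disc} derives the surplus region and its corners and discusses equilibrium selection. The Appendix contains the remaining proofs.

\section{Model}\label{sec:model}

There are $n\geq1$ firms with constant marginal cost $\kappa>0$ and a unit mass of consumers with unit demand. All valuations and prices are measured net of $\kappa$. The possible valuations are $0<v_1<\cdots<v_K$. We write $v_0=0$ and $\Delta_k=v_k-v_{k-1}$.

A \emph{market} is a nonzero vector $x\in\mathbb{R}_+^K$, where $x_k$ is the mass of consumers with valuation $v_k$. Its demand at price $v_k$ is $D_k(x)=\sum_{j\geq k}x_j$, with $D_{K+1}(x)=0$. The aggregate market is $f$, with $\sum_kf_k=1$. We write $D_k=D_k(f)$, and $F_k=1-D_k$ for the mass of consumers strictly below $v_k$. A \emph{segmentation} is a finite collection of markets that sum to $f$.

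\paragraph{Timeline.} Events occur in the following order.
\begin{enumerate}
\item A segmentation is fixed and observed by all firms.
\item The firms simultaneously choose a nonnegative quantity for each segment.
\item Each segment clears at its own price.
\end{enumerate}

\paragraph{Prices.} Suppose that total supply in segment $x$ is $Q$. If $D_{k+1}(x)<Q\leq D_k(x)$, the price is $v_k$ and the mass $Q$ of consumers with the highest valuations buy. If $Q>D_1(x)$, the good is given away, so the net price is $-\kappa$.\footnote{The assumption $\kappa>0$ only rules out equilibria in which the firms flood a segment at no cost. With $\kappa=0$, the results apply to equilibria with positive prices.}

\paragraph{Payoffs.} A firm earns price times quantity in each segment, and a buyer earns her valuation minus the price. We denote total output by $q$, consumer surplus by $u$, industry profit by $\pi$, and welfare by $w=u+\pi$. The efficient surplus is $\overline{w}=\sum_kf_kv_k$.

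\paragraph{Solution Concept.} Since costs are linear, each segment is a separate Cournot game.

\begin{definition}
An \textbf{outcome} is a segmentation together with a pure-strategy Nash equilibrium in each segment. A triple $(q,u,\pi)$ is \textbf{attainable} if some outcome produces it.
\end{definition}

Equilibria need not be symmetric. Their prices and total outputs nevertheless have a linear description.

\begin{lemma}\label{lem:eq}
In every equilibrium of a market $x$, the price is some $v_k$ with $x_k>0$ and total output is $D_k(x)$. Moreover, $v_k$ is an equilibrium price if and only if $D_k(x)>0$ and
\begin{equation}\label{eq:eq}
v_j\bigl[nD_j(x)-(n-1)D_k(x)\bigr]\leq v_kD_k(x)\qquad\text{for all }j.
\end{equation}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:eq}.
\end{proof}

Condition \eqref{eq:eq} is preserved by scaling and by adding markets. Hence two outcomes can be mixed, and the attainable set is convex. Also, segments with the same price can be merged, so $K$ segments always suffice.

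\section{The Main Result and Its Proof}\label{sec:main}

The characterization uses three functions. For $q\in[0,1]$, let
\[
\Pi(q)=\max_k\,v_k\bigl[nD_k-(n-1)q\bigr],\qquad \Whi(q)=\sum_{k=1}^K\Delta_k\min\{D_k,q\}.
\]
Thus $\Pi(q)\geq v_1>0$, and $\Whi(q)$ is the total valuation of the top $q$ consumers. The third function is defined for $q\in[0,1]$ and $\pi\geq\Pi(q)$.

\begin{definition}[Greedy procedure]\label{def:greedy}
Let $A_0=\pi$ and $A_j=\pi-v_j(q-nF_j)$ for $j\geq1$. Start from $b_{K+1}=g_{K+1}=c_K=0$. For $k=K,K-1,\ldots,1$, set
\begin{align*}
b_k&=\max\Bigl\{b_{k+1},\ D_k-(1-q),\ D_k-\frac{c_k}{nv_k}\Bigr\},\\
g_k&=\min\Bigl\{b_k,\ \min_{0\leq j<k}\frac{A_j-c_k}{v_k-v_j}\Bigr\},\\
c_{k-1}&=c_k+\Delta_kg_k.
\end{align*}
Finally, let $\Wlo(q,\pi)=\sum_{k=1}^K\Delta_kb_k$.
\end{definition}

Here $b_k$ is the mass of buyers whose valuation is at least $v_k$, and $g_k$ is the mass of buyers who pay at least $v_k$. The number $c_k$ is the revenue collected above the price level $v_k$, and $A_k$ is a ceiling on it. The procedure takes $O(K^2)$ arithmetic operations.

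\begin{theorem}\label{thm:main}
A triple $(q,u,\pi)$ with $q\in[0,1]$ is attainable \textbf{if and only if}
\[
u\geq0,\qquad \pi\geq\Pi(q),\qquad\text{and}\qquad \Wlo(q,\pi)\leq u+\pi\leq\Whi(q).
\]
\end{theorem}

The case of two valuations shows why the profit floor depends on output. Suppose low types are so scarce that $v_2$ is the only equilibrium price of the aggregate market. By \eqref{eq:eq}, a segment of mass $Q$ can clear at $v_1$ exactly when it contains a mass of at least $\frac Qn(1-\frac{v_1}{v_2})$ low types. Each low type can therefore hold the price down for $\frac{nv_2}{v_2-v_1}-1$ high types. Move such groups into a discount segment. For each unit of extra output, consumer surplus rises by $(n-1)v_2+v_1$ and profit falls by $(n-1)v_2$. The loss of profit is zero only for a monopolist.

With more valuations, it also matters \emph{who} is left unserved. A segment can leave valuable consumers unserved only if it collects enough revenue at still higher prices. Low welfare thus requires some high prices, which conflict with low profit. The greedy procedure resolves this conflict.

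Both directions of the proof use the following properties of the procedure. Let $m$ be the largest $k$ with $g_k<b_k$, and let $m=0$ if there is no such $k$.

\begin{lemma}\label{lem:greedy}
Let $q\in[0,1]$ and $\pi\geq\Pi(q)$.
\begin{enumerate}
\item[(i)] $g_1\geq\cdots\geq g_K\geq0$, and $c_k\leq A_k$ for $0\leq k\leq K$.
\item[(ii)] $0\leq b_k-b_{k+1}\leq f_k$ for all $k$. In particular, $b_k\leq D_k$.
\item[(iii)] If $m\geq1$, there are indices $0=j_0<j_1<\cdots<j_s=m$ such that $g_k$ is constant on each range $j_{i-1}<k\leq j_i$, and $c_{j_i}=A_{j_i}$ for every $i<s$. In particular, $c_0=\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:greedy}.
\end{proof}

\subsection*{Proof for Necessity}

Fix an outcome. Let $B_k$ be the mass of buyers whose valuation is at least $v_k$, and let $G_k$ be the mass of buyers who pay at least $v_k$. Both sequences are nonincreasing, $G_k\leq B_k$, and $B_1=G_1=q$. For $0\leq k\leq K$, define
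\[
C_k=\sum_{j>k}\Delta_jG_j,\qquad T_k=\sum_{j>k}\Delta_jB_j.
\]
Thus $C_k$ is the total of $(\text{price}-v_k)^+$ over all buyers. We have $C_k\leq T_k$, $C_0=\pi$, and $T_0=w$. As a function of $v_k$, the sequence $C_k$ is convex.

\begin{lemma}\label{lem:nec}
Every outcome satisfies, for $k=1,\ldots,K$,
\begin{align}
B_k&\geq D_k-(1-q),\label{eq:mass}\\
B_k&\geq D_k-\frac{C_k}{nv_k},\label{eq:excl}\\
v_k\bigl[nB_k-(n-1)q\bigr]&\leq\pi-C_k.\label{eq:ret}
\end{align}
\end{lemma}

\begin{proof}
The mass of non-buyers with valuation at least $v_k$ is $D_k-B_k$. It is at most $1-q$, which gives \eqref{eq:mass}.

Consider a segment $x$ with price $p$ and output $Q$. If $p\leq v_k$, it contains no such non-buyers. If $p>v_k$, it contains a mass $D_k(x)-Q$ of them, and \eqref{eq:eq} bounds this mass by $(p-v_k)Q/(nv_k)$. Summing over segments gives \eqref{eq:excl}.

Let $\beta$ be the mass of buyers in the segment with valuation at least $v_k$. If $p\leq v_k$, then $\beta=D_k(x)$, and \eqref{eq:eq} gives $v_k[n\beta-(n-1)Q]\leq pQ$. If $p>v_k$, then $\beta=Q$, and the same expression equals $v_kQ$. In both cases it is at most $\min\{p,v_k\}Q$. Summing over segments gives \eqref{eq:ret}.
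\end{proof}

Substituting \eqref{eq:excl} into \eqref{eq:ret} cancels $C_k$ and yields $\pi\geq\Pi(q)$. Substituting \eqref{eq:mass} into \eqref{eq:ret} yields
\begin{equation}\label{eq:ceiling}
C_k\leq\pi-v_k(q-nF_k).
\end{equation}
Clearly $u\geq0$, and $w\leq\Whi(q)$ because $B_k\leq\min\{D_k,q\}$. The lower bound on welfare is the main step. We prove it in a slightly stronger form for later use.

\begin{lemma}\label{lem:compare}
Let $q\in[0,1]$ and $\pi\geq\Pi(q)$. Every outcome with profit $\pi$ and output at least $q$ has welfare $w\geq\Wlo(q,\pi)$.
\end{lemma}

\begin{proof}
Inequalities \eqref{eq:mass} and \eqref{eq:ceiling} only weaken when the actual output is replaced by the smaller number $q$. Hence $B_k\geq D_k-(1-q)$ for $k\geq1$, and $C_k\leq A_k$ for $k\geq0$.

Let $t_k=\sum_{j>k}\Delta_jb_j$. Then $t_0=\Wlo(q,\pi)$, and $t_k=c_k$ for $k\geq m$. Define
\[
\rho=\max\Bigl\{\frac{T_k-t_k}{v_k}:\ \max\{m,1\}\leq k\leq K\Bigr\},
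\]
and let $\ell$ attain the maximum. Since $T_K=t_K=0$, we have $\rho\geq0$. We claim that
\begin{equation}\label{eq:rho}
C_k-c_k\leq\rho v_k\qquad\text{for }k=1,\ldots,K.
\end{equation}
For $k\geq\max\{m,1\}$, this follows from $C_k\leq T_k$ and $c_k=t_k$. For $k<m$, use the indices $j_i$ of Lemma~\ref{lem:greedy}(iii). The quantity $C_k-c_k-\rho v_k$ is nonpositive at $j_s=m$, as just shown. It is also nonpositive at each $j_i$ with $i<s$, because $C_{j_i}\leq A_{j_i}=c_{j_i}$. Between two consecutive indices, $c_k$ is affine in $v_k$ and $C_k$ is convex. This proves \eqref{eq:rho}.

By \eqref{eq:excl} and \eqref{eq:rho}, $B_k\geq D_k-c_k/(nv_k)-\rho/n$. We also have $B_k\geq D_k-(1-q)$ and $B_k\geq B_{k+1}$, where $B_{K+1}=0$. Backward induction on the definition of $b_k$ therefore gives $B_k\geq b_k-\rho/n$ for all $k$. Consequently,
\[
w-\Wlo(q,\pi)=(T_\ell-t_\ell)+\sum_{k\leq\ell}\Delta_k(B_k-b_k)\geq\rho v_\ell-\frac{\rho v_\ell}{n}\geq0.\qedhere
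\]
\end{proof}

\subsection*{Proof for Sufficiency}

We first arrange the buyers into segments and then add the non-buyers. Call a segment with a chosen equilibrium \emph{fully served} if all its consumers buy. By \eqref{eq:eq}, a segment of mass $Q>0$ with no valuation below $v_k$ can be fully served at price $v_k$ if and only if
\begin{equation}\label{eq:served}
\text{its mass of consumers below }v_j\text{ is at least }\frac Qn\Bigl(1-\frac{v_k}{v_j}\Bigr)\quad\text{for all }j>k.
\end{equation}
In particular, a segment with a single valuation is fully served at that valuation. The next lemma shows that \eqref{eq:excl} is the only obstacle to adding non-buyers.

\begin{lemma}\label{lem:add}
Suppose that a market $y\leq f$ is divided into fully served segments, and that the resulting sequences $B$ and $C$ satisfy \eqref{eq:excl}. Then the consumers in $f-y$ can be added to these segments without changing any equilibrium price or output.
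\end{lemma}

\begin{proof}
Consider a segment with price $p$ and output $Q$, and call $(p-v_k)^+Q/(nv_k)$ its capacity at level $k$. Capacity is nonincreasing in $k$, and it is zero when $v_k\geq p$. By \eqref{eq:eq}, the price $p$ and output $Q$ remain an equilibrium if, for every $k$, the added mass with valuation at least $v_k$ is within the capacity at level $k$.

Add the consumers in decreasing order of valuation. When valuation $v_k$ is reached, every segment is within its capacity at level $k+1$, and hence at level $k$. Total unused capacity at level $k$ is $C_k/(nv_k)-(D_{k+1}-B_{k+1})$. By \eqref{eq:excl}, this is at least $(D_k-B_k)-(D_{k+1}-B_{k+1})=f_k-y_k$. So all remaining consumers with valuation $v_k$ fit.
\end{proof}

To arrange the buyers, we want a segment of prescribed mass $\gamma_k$ at each price $v_k$. By \eqref{eq:served}, that segment needs a mass
\[
r_{kj}=\frac{\gamma_k}{n}\Bigl(1-\frac{v_k}{v_j}\Bigr)^+
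\]
of consumers below $v_j$. It suffices to meet these needs in the aggregate, provided that there is no slack at the prices in use.

\begin{lemma}\label{lem:split}
Let $y,\gamma\in\mathbb{R}_+^K$ have the same total mass. Suppose that $\sum_{l<j}y_l\geq\sum_kr_{kj}$ for every $j$, with equality whenever $\gamma_j>0$. Then $y$ can be divided into fully served segments, one of mass $\gamma_k$ and price $v_k$ for each $k$ with $\gamma_k>0$.
\end{lemma}

\begin{proof}
Assume $\gamma\neq0$. Let $a_1<\cdots<a_d$ be the indices with $\gamma_k>0$, and let $P_i=\sum_{k\leq a_i}\gamma_kv_k$. Set $a_{d+1}=K$. Equality at $a_1$ shows that $y$ has no mass below $v_{a_1}$. For $a_i<j\leq a_{i+1}$, subtracting the equality at $a_i$ from the inequality at $j$ gives
\begin{equation}\label{eq:block}
\sum_{a_i\leq l<j}y_l\geq\frac{P_i}{n}\Bigl(\frac1{v_{a_i}}-\frac1{v_j}\Bigr),
\end{equation}
with equality if $i<d$ and $j=a_{i+1}$.

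For $i<d$, let block $i$ consist of the consumers with valuations in $[v_{a_i},v_{a_{i+1}})$. Let block $d$ consist of the lowest mass $P_d/(nv_{a_d})$ of the consumers with valuation at least $v_{a_d}$. There are enough such consumers, because the blocks have total mass
\[
\sum_kr_{ka_d}+\frac{P_d}{nv_{a_d}}=\frac1n\sum_k\gamma_k.
\]
Give each segment $k\in\{a_1,\ldots,a_i\}$ the fraction $\gamma_kv_k/P_i$ of every valuation in block $i$. The amounts telescope, so segment $k$ receives a total mass $\gamma_k/n$. Divide the consumers outside the blocks in proportion to $\gamma_k$. Segment $k$ now has mass $\gamma_k$ and no valuation below $v_k$.

To verify \eqref{eq:served}, fix $j>k$ and choose $i$ with $a_i<j\leq a_{i+1}$. Then $k\leq a_i$. The blocks before block $i$ give segment $k$ the mass $r_{ka_i}$, all of it below $v_j$. The mass of block $i$ below $v_j$ is at least the right side of \eqref{eq:block}. For $i=d$, this uses the fact that the right side does not exceed the size of the block. So the mass of segment $k$ below $v_j$ is at least
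\[
r_{ka_i}+\frac{\gamma_kv_k}{n}\Bigl(\frac1{v_{a_i}}-\frac1{v_j}\Bigr)=r_{kj}.\qedhere
\]
\end{proof}

We now attain the two extreme welfare levels. For the upper one, we use the following part of Theorem~1 of \cite*{bbm2015}. \emph{Every market $z$ has a segmentation, with an optimal monopoly price in each segment, such that all consumers buy and total profit equals $\max_kv_kD_k(z)$.}

\begin{lemma}\label{lem:ends}
Let $q\in[0,1]$ and $\Pi(q)\leq\pi\leq\Whi(q)$. Among the outcomes with output $q$ and profit $\pi$, one has welfare $\Whi(q)$ and one has welfare $\max\{\pi,\Wlo(q,\pi)\}$.
\end{lemma}

\begin{proof}
\textbf{Highest welfare.} Let $y$ consist of the top $q$ consumers, so that $D_k(y)=\min\{D_k,q\}$. Let $z$ consist of the lowest fraction $1/n$ of $y$, so that $D_k(z)=(D_k(y)-\frac{n-1}{n}q)^+$. Apply the monopoly theorem to $z$, and let $z^i$ be a resulting segment, with mass $M_i$ and price $p_i$. Add to $z^i$ a mass $(n-1)M_i$ of consumers from $y-z$. This exhausts $y-z$, and the added valuations are at least $p_i$. The enlarged segment $x^i$ has mass $nM_i$, and for every $j$,
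\[
v_j\bigl[nD_j(x^i)-(n-1)nM_i\bigr]\leq nv_jD_j(z^i)\leq np_iM_i.
\]
By Lemma~\ref{lem:eq}, $x^i$ is fully served at $p_i$. Total profit is $n\max_kv_kD_k(z)\leq\Pi(q)\leq\pi$. Serving each valuation of $y$ separately instead yields profit $\Whi(q)\geq\pi$. A mixture of these two divisions of $y$ has profit exactly $\pi$.

If $D_k\leq q$, then $B_k=D_k$ and \eqref{eq:excl} holds. If $D_k>q$, all valuations in $y$, and hence all prices, are at least $v_k$. Then $B_k=q$ and $C_k=\pi-v_kq$, so \eqref{eq:excl} follows from $\pi\geq\Pi(q)$. Lemma~\ref{lem:add} completes the outcome.

\medskip
\textbf{Lowest welfare when $m=0$.} Here $g=b$, so $\Wlo(q,\pi)=c_0\leq\pi$. We must attain $w=\pi$. Choose $\lambda\in[0,1]$ so that
\[
B_k=(1-\lambda)\min\{b_k,q\}+\lambda\min\{D_k,q\}
\]
satisfies $\sum_k\Delta_kB_k=\pi$. This is possible because the sum is at most $c_0$ at $\lambda=0$ and equals $\Whi(q)$ at $\lambda=1$. Since $b_1\geq D_1-(1-q)=q$, we have $B_1=q$. By Lemma~\ref{lem:greedy}(ii), $0\leq B_k-B_{k+1}\leq f_k$. Serve a mass $B_k-B_{k+1}$ of valuation $v_k$ in a separate segment, so that $G=B$.

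If $b_k\geq q$, then $B_j=q$ for all $j\leq k$. Hence $C_k=\pi-v_kq$, and \eqref{eq:excl} follows from $\pi\geq\Pi(q)$. If $b_k<q$, then $B_j\geq b_j$ for all $j\geq k$. Hence $C_k\geq c_k$, and \eqref{eq:excl} follows from the definition of $b_k$. Lemma~\ref{lem:add} again completes the outcome.

\medskip
\textbf{Lowest welfare when $m\geq1$.} Here $\Wlo(q,\pi)>c_0=\pi$. We implement $B=b$ and $G=g$. Let
\[
h_k=\pi-c_k=\sum_{j\leq k}\Delta_jg_j,\qquad R_k=\frac{(n-1)q+h_k/v_k}{n}.
\]
Since $g$ is nonnegative and nonincreasing, so is $R$. The inequality $c_k\leq A_k$ is equivalent to $D_k-(1-q)\leq R_k$. The inequality $\pi\geq\Pi(q)$ gives $D_k-c_k/(nv_k)\leq R_k$. By backward induction,
\begin{equation}\label{eq:bR}
b_k\leq R_k\quad\text{for all }k,\qquad\text{with equality if }c_k=A_k.
\end{equation}
The equality holds because in that case $R_k=D_k-(1-q)\leq b_k$.

Next we show that $g_1=b_1=q$. From $c_1\leq A_1$ and $F_1=0$, we get $g_1\geq q$, and hence $R_1\leq g_1$. If $s=1$ in Lemma~\ref{lem:greedy}(iii), then $g_1=g_m<b_m\leq R_1\leq g_1$, a contradiction. So $s\geq2$, and $g_1=h_{j_1}/v_{j_1}=q-nF_{j_1}\leq q$. Therefore $q=g_1\leq b_1\leq R_1=q$.

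Let the buyers be $\mu_k=b_k-b_{k+1}\in[0,f_k]$, and let $\gamma_k=g_k-g_{k+1}\geq0$. Then $\gamma_k=\mu_k$ for $k>m$, and $\gamma_m\leq\mu_m$. For each $k\geq m$, serve a mass $\gamma_k$ of valuation $v_k$ in a separate segment. The remaining buyers $y$ have valuations at most $v_m$ and total mass $q-g_m=\sum_{k<m}\gamma_k$.

We apply Lemma~\ref{lem:split} to $y$ and $(\gamma_1,\ldots,\gamma_{m-1},0,\ldots,0)$. Since $h_j=\sum_k\gamma_k\min\{v_k,v_j\}$, inequality \eqref{eq:bR} gives, for $j\leq m$,
\[
\sum_{l<j}y_l=q-b_j\geq q-R_j=\frac1n\Bigl(q-\frac{h_j}{v_j}\Bigr)=\sum_{k<m}r_{kj}.
\]
If $j<m$ and $\gamma_j>0$, then $j$ is one of the indices in Lemma~\ref{lem:greedy}(iii). So $c_j=A_j$, and equality holds. For $j>m$, we have $\sum_{l<j}y_l=\sum_{k<m}\gamma_k\geq\sum_{k<m}r_{kj}$. Lemma~\ref{lem:split} thus divides $y$ as required.

All buyers are now in fully served segments, with $B=b$, $G=g$, and $C=c$. Condition \eqref{eq:excl} holds by the definition of $b_k$, so Lemma~\ref{lem:add} applies. The resulting outcome has output $q$, profit $\pi$, and welfare $\Wlo(q,\pi)$.
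\end{proof}

If $(q,u,\pi)$ satisfies the conditions of Theorem~\ref{thm:main}, then $\Pi(q)\leq\pi\leq\Whi(q)$, and $u+\pi$ lies between the two welfare levels in Lemma~\ref{lem:ends}. A mixture of the two outcomes attains the triple. Theorem~\ref{thm:main} is proved.

\section{Discussions}\label{sec:disc}

\subsection{The Surplus Region}

For $n=1$, the floor $\Pi$ is constant and equals the uniform monopoly profit. For $n\geq2$, it is strictly decreasing. The smallest output compatible with a profit $\pi\geq\Pi(1)$ under the floor is then
\[
q(\pi)=\max\Bigl\{0,\ \max_k\frac{nD_k-\pi/v_k}{n-1}\Bigr\}.
\]
The following result is the Cournot counterpart of the surplus triangle.

\begin{proposition}\label{prop:region}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] A pair $(u,\pi)$ is attainable if and only if $u\geq0$, $\pi\geq\Pi(1)$, and
\[
\Wlo(q(\pi),\pi)\leq u+\pi\leq\overline{w}.
\]
\item[(ii)] The lowest profit is $\Pi(1)=n\max_kv_k(\frac1n-F_k)$, and the highest consumer surplus is $\overline{w}-\Pi(1)$. Each is attained only when every consumer is served.
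\item[(iii)] Suppose that the unsegmented market has an equilibrium with output $q^U$. Every outcome with output below $q^U$ has strictly higher profit than this equilibrium. If $q^U<1$, the consumer-optimal outcome has strictly lower profit.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) An outcome with profit $\pi$ has output at least $q(\pi)$, so necessity follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:compare}. Conversely, fix $\pi\in[\Pi(1),\overline{w}]$. Lemma~\ref{lem:ends} with $q=1$ attains welfare $\overline{w}$. If $\pi\leq\Whi(q(\pi))$, the same lemma attains welfare $\max\{\pi,\Wlo(q(\pi),\pi)\}$. Otherwise, choose $q>q(\pi)$ with $\Whi(q)=\pi$, and the lemma attains welfare $\pi$. Convexity fills in the rest.

(ii) We have $\Pi(1)\leq\max_kv_kD_k\leq\overline{w}$, so $(\overline{w}-\Pi(1),\Pi(1))$ is attainable. Any outcome with $q<1$ has $\pi\geq\Pi(q)>\Pi(1)$, and hence $u<\overline{w}-\Pi(1)$.

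(iii) By \eqref{eq:eq}, which is an equality at $j=k$, the unsegmented profit equals $\Pi(q^U)$. Both claims follow because $\Pi$ is strictly decreasing.
\end{proof}

The expression $\max_kv_k(\frac1n-F_k)$ in (ii) is the uniform monopoly profit from the poorest $1/n$ of the consumers. In effect, each firm acts as if its rivals had taken all the others.\footnote{\cite{li2020} also obtains a consumer optimum by reducing competition to the monopoly theorem. There, products are differentiated and the rivals of each consumer's favorite firm price at cost.}

\begin{example}\label{ex:three}
Let $n=2$, $(v_1,v_2,v_3)=(1,2,3)$, and $f=(\frac16,\frac12,\frac13)$. Then $\overline{w}=\frac{13}{6}$ and $\Pi(q)=\frac{10}{3}-2q$. The unsegmented equilibrium price is $2$, which gives $(u,\pi)=(\frac13,\frac53)$.
\end{example}

For $q\in[\frac34,1]$ and $\pi=\Pi(q)$, the greedy procedure yields
\[
g_3=\min\Bigl\{\frac13,\ \frac53-\frac{3q}{2},\ 4-4q\Bigr\},\qquad (b_1,b_2,b_3)=\Bigl(q,\ \frac56-\frac{g_3}{4},\ \frac13\Bigr).
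\]
Consumer surplus is zero at $q=\frac34$, and the boundary has kinks at $q=\frac89$ and $q=\frac{14}{15}$. The surplus region is therefore the pentagon of Figure~\ref{fig:region}, with vertices
\[
\Bigl(0,\frac{13}6\Bigr),\quad\Bigl(0,\frac{11}6\Bigr),\quad\Bigl(\frac5{12},\frac{14}9\Bigr),\quad\Bigl(\frac{17}{30},\frac{22}{15}\Bigr),\quad\Bigl(\frac56,\frac43\Bigr).
\]
For instance, the third vertex uses the segment $(\frac5{36},\frac5{12},0)$ at price $1$ and the segment $(\frac1{36},\frac1{12},\frac13)$ at price $3$.

\subsection{The Largest Deadweight Loss}

Under monopoly, the lowest attainable welfare is the uniform monopoly profit, which is a maximum over prices. Under oligopoly, it is a maximum over increasing sequences of prices.

\begin{proposition}\label{prop:min}
The lowest attainable welfare is
\begin{equation}\label{eq:chain}
w_{\min}=\max_{0=k_0<k_1<\cdots<k_d\leq K}\ \sum_{i=1}^d\bigl(v_{k_i}-v_{k_{i-1}}\bigr)D_{k_i}\prod_{l=1}^{i-1}\Bigl(1-\frac{v_{k_l}-v_{k_{l-1}}}{nv_{k_l}}\Bigr),
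\end{equation}
where $d\geq1$ is arbitrary. It is attained with zero consumer surplus. Moreover,
\begin{equation}\label{eq:power}
w_{\min}\geq\max_k\ v_k^{1/n}\sum_{j\geq k}f_jv_j^{1-1/n}.
\end{equation}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:min}.
\end{proof}

The bound \eqref{eq:power} equals the monopoly profit at $n=1$ and tends to $\overline{w}$ as $n$ grows. It becomes exact on fine grids when revenue is concave in price.

\begin{proposition}\label{prop:smooth}
Let $\varphi$ be a continuously differentiable probability density on $[0,1]$, and let $D(v)=\int_v^1\varphi$. Suppose that $vD(v)$ is concave. Consider the markets with $v_k=k/K$ and $D_k=D(v_{k-1})$. As $K\to\infty$,
\[
\Pi(1)\to\max_{v\in[0,1]}v\bigl[nD(v)-(n-1)\bigr],\qquad w_{\min}\to\max_{\tau\in[0,1]}\tau^{1/n}\int_\tau^1v^{1-1/n}\varphi(v)\,dv.
\]
\end{proposition}

\begin{proof}
See Appendix~\ref{app:smooth}.
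\end{proof}

For linear demand $D(v)=1-v$, the two limits are $\frac1{4n}$ and $\frac12(2n)^{-1/(2n-1)}$. The textbook unsegmented equilibrium has profit $\frac{n}{(n+1)^2}$ and deadweight loss $\frac1{2(n+1)^2}$. Segmentation can thus cut profit to $9/16$ of its unsegmented level in a duopoly, and to a fraction approaching $1/4$ as $n$ grows. It can also raise the deadweight loss to
\[
\frac12\Bigl(1-(2n)^{-1/(2n-1)}\Bigr)\sim\frac{\ln n}{4n}.
\]

\subsection{Equilibrium Selection}

Theorem~\ref{thm:main} describes what can happen in some equilibrium. For $n\geq2$, a segment $x$ may have several equilibrium prices. By \eqref{eq:eq}, an equilibrium with output $Q$ has profit $\max_jv_j[nD_j(x)-(n-1)Q]$. Industry profit is therefore greatest at the highest equilibrium price.

Every attainable triple with $u=0$ survives if the firms always coordinate on that price. Indeed, the price in each segment is then already the highest valuation present. In particular, Propositions~\ref{prop:min} and~\ref{prop:smooth} give the same $w_{\min}$ under this selection.

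The consumer optimum can depend on the selection. With two valuations, $v_1$ is an equilibrium price when $x_2/x_1\leq\frac{(n-1)v_2+v_1}{v_2-v_1}$, and $v_2$ is one when $x_2/x_1\geq\frac{nv_1}{v_2-v_1}$. For $n\geq2$ these ranges overlap. A discount segment that carries as many high types as possible thus also has an equilibrium at the high price.

\section{Concluding Remarks}

We have determined the output, consumer surplus, and profit that market segmentation can produce under quantity competition, for any number of firms and any finite distribution of valuations. The fixed profit floor of the monopolist is replaced by a floor that falls with output. The base of the surplus triangle is replaced by a convex curve, which the greedy procedure traces exactly. Consumers still do best in an efficient outcome, but their gain can now come partly at the expense of the firms.

The analysis assumes a common constant marginal cost and pure strategies. Both assumptions enter through Lemma~\ref{lem:eq}, which reduces each segment to a linear condition on its demand. We leave open the attainable set with unequal costs or mixed equilibria. We also leave open the highest consumer surplus when firms always select their preferred equilibrium.

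\appendix

\section{Proof of Lemma~\ref{lem:eq}}\label{app:eq}

Consider an equilibrium with quantities $q_1,\ldots,q_n$ and total $Q$. If $Q>D_1(x)$, some firm makes a loss and would rather produce nothing. If $Q=0$, any firm gains by producing $D_1(x)$. Hence $D_{k+1}(x)<Q\leq D_k(x)$ for some $k$, and $x_k>0$. If $Q<D_k(x)$, a firm could sell more at the same positive price. So $Q=D_k(x)$.

Fix $j$. If $D_j(x)-Q+q_i>0$, firm $i$ can sell this quantity at a price of at least $v_j$. Otherwise it can produce nothing. In both cases,
\[
v_kq_i\geq v_j\bigl[D_j(x)-Q+q_i\bigr].
\]
Summing over $i$ gives \eqref{eq:eq}.

Conversely, suppose that $D_k(x)>0$ and \eqref{eq:eq} holds. Then $x_k>0$, since otherwise $k<K$ and \eqref{eq:eq} would fail at $j=k+1$. If every firm produces $D_k(x)/n$, the price is therefore $v_k$. A deviation that leads to price $v_j$ sells at most $D_j(x)-\frac{n-1}{n}D_k(x)$. By \eqref{eq:eq}, it earns at most $v_kD_k(x)/n$. A deviation that floods the market earns at most zero. So this profile is an equilibrium.

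\section{Proof of Lemma~\ref{lem:greedy}}\label{app:greedy}

(i) Since $q\leq1$, we have $q-nF_j\leq nD_j-(n-1)q$. Hence $\pi\geq\Pi(q)$ implies $A_j\geq0$ for all $j$. In particular, $c_K\leq A_K$ and $g_K\geq0$. The term $j=k-1$ in the definition of $g_k$ gives $c_{k-1}\leq A_{k-1}$. For $j<k<K$, the definition of $g_{k+1}$ gives
\[
A_j\geq c_{k+1}+(v_{k+1}-v_j)g_{k+1}=c_k+(v_k-v_j)g_{k+1}.
\]
Also $b_k\geq b_{k+1}\geq g_{k+1}$. Together these inequalities give $g_k\geq g_{k+1}$.

(ii) Let $e_k=\min\{1-q,\,c_k/(nv_k)\}$, so that $b_k=\max\{b_{k+1},D_k-e_k\}$. We have $e_K=0$ and $b_K=f_K$. By (i), $e_k$ is nonincreasing in $k$. For $k<K$, it follows that
\[
D_k-e_k\leq f_k+D_{k+1}-e_{k+1}\leq f_k+b_{k+1}.
\]
Hence $b_{k+1}\leq b_k\leq b_{k+1}+f_k$.

(iii) Call $k\geq1$ \emph{capped} if $g_k=(A_j-c_k)/(v_k-v_j)$ for some $j<k$. The index $m$ is capped because $g_m<b_m$. Suppose that $k$ is capped, and take such a $j$. By (i),
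\[
A_j\geq c_j=c_k+\sum_{j<l\leq k}\Delta_lg_l\geq c_k+(v_k-v_j)g_k=A_j.
\]
So $c_j=A_j$, and $g_l$ is constant on $j<l\leq k$. If $j\geq1$, then, with $F_0=0$,
\[
\frac{A_{j-1}-c_j}{\Delta_j}=\frac{v_j(q-nF_j)-v_{j-1}(q-nF_{j-1})}{\Delta_j}\leq q-nF_j\leq D_j-(1-q)\leq b_j.
\]
Hence $j$ is capped as well. Repeating this step from $m$ until the index $0$ is reached produces the required indices.

\section{Proof of Proposition~\ref{prop:min}}\label{app:min}

In any outcome, \eqref{eq:excl} and $C_k\leq T_k$ imply that for $0\leq j<k$,
\begin{equation}\label{eq:step}
T_j\geq T_k+(v_k-v_j)B_k\geq\Bigl(1-\frac{v_k-v_j}{nv_k}\Bigr)T_k+(v_k-v_j)D_k.
\end{equation}
The coefficient of $T_k$ is nonnegative. Iterating along any sequence and using $T_{k_d}\geq0$ shows that $w=T_0$ is at least the right side of \eqref{eq:chain}.

For the converse, start from $B_{K+1}=T_K=0$ and define
\[
B_k=\max\Bigl\{B_{k+1},\ D_k-\frac{T_k}{nv_k}\Bigr\},\qquad T_{k-1}=T_k+\Delta_kB_k.
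\]
As in Lemma~\ref{lem:greedy}(ii), $0\leq B_k-B_{k+1}\leq f_k$. Serve each valuation separately, so that $C=T$ and \eqref{eq:excl} holds. Lemma~\ref{lem:add} gives an outcome with $u=0$ and welfare $T_0$. Let $k_1<\cdots<k_d=K$ be the indices at which $B_k=D_k-T_k/(nv_k)$. Then $B_k$ is constant on each range $k_{i-1}<k\leq k_i$. So \eqref{eq:step} is an equality along this sequence, which proves \eqref{eq:chain}.

For \eqref{eq:power}, let $\theta=1/n$. The sequence $(k,k+1,\ldots,K)$ gives
\[
w_{\min}\geq v_kD_k+(1-\theta)\sum_{j>k}\Delta_jD_j\prod_{k<l<j}\Bigl(1-\theta+\theta\frac{v_{l-1}}{v_l}\Bigr).
\]
By the weighted arithmetic--geometric mean inequality, the product is at least $(v_k/v_{j-1})^\theta$. By concavity, $(1-\theta)\Delta_jv_{j-1}^{-\theta}\geq v_j^{1-\theta}-v_{j-1}^{1-\theta}$. Therefore
\[
w_{\min}\geq v_k^\theta\Bigl[v_k^{1-\theta}D_k+\sum_{j>k}\bigl(v_j^{1-\theta}-v_{j-1}^{1-\theta}\bigr)D_j\Bigr]=v_k^\theta\sum_{j\geq k}f_jv_j^{1-\theta}.
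\]

\section{Proof of Proposition~\ref{prop:smooth}}\label{app:smooth}

The first limit follows from the continuity of $D$. For the second, let $\theta=1/n$ and $L(v)=v^\theta\int_v^1s^{1-\theta}\varphi(s)\,ds$. The discrete market rounds valuations up, so \eqref{eq:power} gives $w_{\min}\geq\max L$ for every $K$. It remains to bound $w_{\min}$ from above.

Since $L(0)=L(1)=0$, the function $L$ is maximized at some $\tau\in(0,1)$. The first-order condition is $\tau^2\varphi(\tau)=\theta L(\tau)$. For $v\in[\tau,1]$, define $H(v)=v^\theta\int_v^1D(s)s^{-\theta}\,ds$. Differentiation and integration by parts give
\[
-H'=D-\frac{\theta H}{v},\qquad H-vH'=L,\qquad v^2H''=v^2\varphi-\theta L.
\]
Since $(v^2\varphi)'=-v\,(vD)''\geq0$, we have $v^2\varphi(v)\geq\theta L(\tau)\geq\theta L(v)$ on $[\tau,1]$. So $H$ is convex there. Extend $H$ to $[0,\tau]$ by its tangent line, $H(v)=L(\tau)-\sigma v$ with $\sigma=-H'(\tau)$. The extended function is convex and nonnegative.

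We claim that $-H'\geq D-\theta H/v$ on all of $(0,1]$. On $(0,\tau]$, this is equivalent to
\[
vD(v)-(1-\theta)\sigma v\leq\theta L(\tau).
\]
The left side is concave, and equality holds at $\tau$. That equality and the first-order condition give $D(\tau)=(1-\theta)\sigma+\tau\varphi(\tau)$. So the derivative of the left side vanishes at $\tau$, which proves the claim.

By convexity and the claim, for $0\leq v<v'\leq1$,
\[
H(v)\geq H(v')-(v'-v)H'(v')\geq\Bigl(1-\frac{v'-v}{nv'}\Bigr)H(v')+(v'-v)D(v').
\]
Iterating shows that every sum in \eqref{eq:chain}, with $D(v_k)$ in place of $D_k$, is at most $H(0)=L(\tau)$. This replacement changes the sum by at most $(\max\varphi)/K$. Hence $w_{\min}\leq\max L+(\max\varphi)/K$, and the limit follows.

\end{document}
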